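\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newtheorem*{theorem}{Theorem}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\pd}{\partial}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}

\title{The smooth general solution of the Complex Bateman Equation in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
All smooth real solutions of the Complex Bateman equation near points of constant Levi rank are constructed, for every dimension and rank, by a convergent series in one arbitrary function. The implicit formula of Fairlie and Leznov is proved for analytic solutions at such points and is shown to miss a dense set of smooth ones.
\end{abstract}

\section{Introduction}

For a function $\phi$ of $y=(y_1,\dots,y_n)$ and $\bar y=(\bar y_1,\dots,\bar y_n)$, the Complex Bateman equation is
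\begin{equation}
\det\begin{pmatrix}0&\phi_{\bar y_j}\\ \phi_{y_i}&\phi_{y_i\bar y_j}\end{pmatrix}=0.\label{bat}
\end{equation}
For $n=2$ it was solved by Chaundy (see \cite{Fa}) and again in \cite{FL1}. For arbitrary $n$, Fairlie and Leznov \cite{FL2} gave as its general solution the function $\phi=c$ obtained by solving
\begin{equation}
F(c,t;y)=\bar F(c,t;\bar y),\qquad F_{t}=\bar F_{t}\label{env}
\end{equation}
for $\psi=(c,t_1,\dots,t_N)$, with $N=n-2$. We call $\phi$ an \emph{$N$-envelope} if it arises in this way and the Jacobian of (\ref{env}) in $\psi$ is invertible. The derivation in \cite{FL2} assumes that several determinants are nonzero, omits one step, and does not fix a class of functions.

The class matters. In the \emph{split} case $y,\bar y$ are independent, and everything is either real and smooth or complex and holomorphic. In the \emph{Hermitian} case $\bar y$ is the conjugate of $y\in\C^n$ and $\phi$ is real and smooth. Then $\psi$ is real, $F$ is smooth and holomorphic in $y$, and $\bar F$ is its conjugate. Smooth always means $C^\infty$.

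We work where $\phi_y\ne0$ and $\phi_{\bar y}\ne0$. The matrix in (\ref{bat}) then has rank $r+2$, where the \emph{Levi rank} $r$ is the rank of $(\phi_{y_i\bar y_j})$ on $\ker\phi_y\times\ker\phi_{\bar y}$. So (\ref{bat}) says that $r\le n-2$. A point near which $r$ is constant is called \emph{regular}. The regular points form an open dense subset of the region considered.

We shall see that (\ref{env}) is not the general solution in the Hermitian case, for any $n\ge2$. The aim of this article is to construct the general solution in that case at all regular points. It depends on one arbitrary complex function, and it shows that every smooth solution is locally a limit of analytic solutions of the same rank. The results are collected in Section 6.

Several ingredients are known. The foliation by Levi kernels is classical \cite{Fr}. Lifting its leaves to the cotangent bundle is the method of Semmes and Donaldson \cite{Se,Do} for the Monge--Amp\`ere equation with one-dimensional leaves; see \cite{Ya} for a recent local version. Our way of avoiding a loss of derivatives adapts G\"unther's device for isometric embeddings \cite{Gu}, and the resulting series is of Kuranishi's type. Embeddable CR structures on compact three-manifolds are studied by related deformation methods in \cite{BD,CE}. The closest explicit description of Levi-degenerate hypersurfaces known to us is that of Gregorovi\v c, Kol\'a\v r and Sykes \cite{GKS}, which covers analytic 2-nondegenerate models, quadratic in the directions transverse to a leaf. We need no analyticity, no such special form and no nondegeneracy assumption.

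\section{An equivalent first order system}

Sections 2--4 concern the Hermitian case. Fix $0\le r\le n-2$, put $k=n-1-r$, and write $y=(w,\zeta)$ with $w=(w_0,\dots,w_r)$ and $\zeta\in\C^k$. Let $\theta$ be a real contact form in variables $x\in\R^{2r+1}$. For smooth $\C^{r+1}$-valued functions $p,W$ of $(x,c,\zeta)$, with $c$ real, consider the system
\begin{equation}
p\cdot d_xW=\theta,\qquad p_{\bar\zeta}=W_{\bar\zeta}=0.\label{sys}
\end{equation}
The dot product is complex bilinear.

\begin{proposition}\label{p1}
Let $(p,W)$ solve (\ref{sys}), and suppose that $\Phi(x,c,\zeta)=(W,\zeta)$ is a diffeomorphism onto an open set. Then $\phi=c\circ\Phi^{-1}$ solves (\ref{bat}) and has Levi rank exactly $r$. Its Levi kernels are tangent to the \emph{leaves} $(x,c)=\mathrm{const}$, and $\phi_w$ is a nonzero multiple of $p$.
\end{proposition}

\begin{proof}
On a level set of $\phi$ we have $dw=d_xW+W_\zeta d\zeta$. Hence the $(1,0)$-form $\lambda=p\cdot(dw-W_\zeta d\zeta)$ restricts there to the real form $\theta$, and so $\im\lambda=\nu\,d\phi$ for a real function $\nu$. A $(1,0)$-form is determined by its imaginary part, so $\lambda=2i\nu\,\pd\phi$, with $\nu\neq0$ because $\theta\ne0$.

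It follows that $\ker\theta$ is the complex tangent space of the level set and that $d\theta=2i\nu\,\bar\pd\pd\phi$ on it. Since $\theta$ is a contact form in $x$, this two-form has real rank $2r$ and kernel $\{dx=0\}$.
\end{proof}

Write $x=(s,a,b)\in\R\times\R^r\times\R^r$ and $\theta_0=ds-b\cdot da$, and choose signs $\sigma_1,\dots,\sigma_r=\pm1$. The \emph{model solution} of (\ref{sys}) with $\theta=\theta_0$ is
\begin{equation}
p^0=(1,-b),\qquad W^0_0=s+ic+\frac i2\sum\sigma_jb_j^2,\qquad W^0_j=a_j+i\sigma_jb_j.\label{model}
\end{equation}
It gives $\phi^0=\im w_0-\frac12\sum\sigma_j(\im w_j)^2$.

Let $B\subset\R^{2r+1}$ be the closed unit ball, $D\subset\C^k$ the closed unit polydisc, and $X=B\times[-1,1]\times D$.

\section{Reduction of an arbitrary solution}

\begin{proposition}\label{p2}
Let $o$ be a regular point of rank $r$ of a smooth solution $\phi$. There are holomorphic coordinates centred at $o$, and signs $\sigma_j$, with the following property. For small $\epsilon>0$ the function
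\[
\phi_\epsilon=\epsilon^{-2}\bigl(\phi(\epsilon^2w_0,\epsilon w_1,\dots,\epsilon w_r,\epsilon\zeta)-\phi(o)\bigr)
\]
arises as in Proposition \ref{p1} from a solution $(p^\epsilon,W^\epsilon)$ of (\ref{sys}) on $X$ with $\theta=\theta_0$. As $\epsilon\to0$, this solution tends to $(p^0,W^0)$ in $C^\infty(X)$.
\end{proposition}

\begin{proof}
Give $w_0$ weight 2 and the other coordinates weight 1. Make the linear part of $\phi$ equal to $\im w_0$, diagonalize the Levi form, and add a holomorphic quadratic polynomial to $w_0$. This arranges that $\phi-\phi(o)=\phi^0$ up to terms of weight at least 3. On any bounded set, $\phi_\epsilon$ is then smooth jointly in $(\epsilon,y)$ up to $\epsilon=0$, where it equals $\phi^0$. It has Levi rank $r$ for all small $\epsilon$, including $0$.

On $M=\{\phi_\epsilon=c\}$ the form $\vartheta=2i\pd\phi_\epsilon|_M$ is real. The Levi kernel is the Cauchy characteristic distribution of $\ker\vartheta$. Having constant rank, it depends smoothly on $(\epsilon,c)$ and is integrable, and flows along it preserve $\ker\vartheta$. Its leaves are complex manifolds, and for $\epsilon=0$ they are $w=\mathrm{const}$. Hence, for small $\epsilon$, the leaves through a bounded part of $\Sigma=M\cap\{\zeta=0\}$ are holomorphic graphs over a neighbourhood of $D$. They depend smoothly on the initial point and on $(\epsilon,c)$.

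The slice $\Sigma$ is a graph over $x=(\re w_0,\re w_j,\sigma_j\im w_j)$, $|x|\le3$. On it $\vartheta$ becomes a contact form $\vartheta_\epsilon$, equal to $\theta_0$ at $\epsilon=0$. As in the proof of Gray's stability theorem, let $Z_\epsilon\in\ker\vartheta_\epsilon$ be the vector field for which $\iota_{Z_\epsilon}d\vartheta_\epsilon+\pd_\epsilon\vartheta_\epsilon$ is a multiple of $\vartheta_\epsilon$. Its flow in $\epsilon$ exists on $2B$ for a short time, is smooth in $c$, and pulls $\vartheta_\epsilon$ back to a multiple of $\theta_0$. Relabel the points of $\Sigma$ by this flow, and let $w=W^\epsilon(x,c,\zeta)$ be the leaf through the point labelled $x$.

Since $\ker\vartheta$ is invariant along the leaves, $\Phi^*\vartheta=\mu\theta_0$ for a smooth real function $\mu$, equal to $1$ at $\epsilon=0$. Put $p^\epsilon=2i\mu^{-1}(\pd_w\phi_\epsilon)\circ\Phi$. Then $p^\epsilon\cdot d_xW^\epsilon=\theta_0$, and differentiation in $\bar\zeta$ gives $p^\epsilon_{\bar\zeta}\cdot d_xW^\epsilon=0$. The forms $d_xW^\epsilon_0,\dots,d_xW^\epsilon_r$ are linearly independent over $\C$, because this is so at $\epsilon=0$. Therefore $p^\epsilon_{\bar\zeta}=0$. The whole construction is smooth in $\epsilon$ and gives (\ref{model}) at $\epsilon=0$.
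\end{proof}

\begin{corollary}
Near a regular point, every partial derivative of a smooth solution is real-analytic along each leaf.
\end{corollary}

\begin{proof}
The derivatives of $\Phi^{-1}$ are rational functions of the derivatives of $\Phi$. For fixed $(x,c)$ these are real-analytic in $\zeta$.
\end{proof}

This answers the first question in \cite[Remark 1.5]{GKS}. With $z=(w_1,\dots,w_r)$, consider a smooth hypersurface
\[
\re w_0=z^TH(\zeta,\bar\zeta)\bar z+\re\bigl(\bar z^TS(\zeta,\bar\zeta)\bar z\bigr)
\]
of constant Levi rank $r$, with $H$ invertible Hermitian and $S$ symmetric. The difference of the two sides solves (\ref{bat}), since its level sets are translates of one another. The set $\{w=0\}$ is a leaf, and $H,S$ are given by second derivatives along it. So the hypersurface is analytic, and the symmetry hypothesis of \cite[Theorem 1.4]{GKS} can be dropped.

\section{General solution of the first order system}

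We first fix $c$ and $\zeta$, and write $d=d_x$. Put $v=(q,u)=(p-p^0,W-W^0)$ and
\[
Lv=(L_0v,L_1v)=(p^0\cdot u,\ q\cdot dW^0-u\cdot dp^0).
\]
The equation $p\cdot dW=\theta_0$ becomes
\begin{equation}
d(L_0v)+L_1v+q\cdot du=0.\label{quad}
\end{equation}
The operator $L$ involves no derivatives of $v$, does not depend on $(c,\zeta)$, and is invertible. Indeed, for $\beta=\beta_0\,ds+\sum(\beta'_jda_j+\beta''_jdb_j)$, the solution of $Lv=(f,\beta)$ is
\begin{equation}
q_0=\beta_0,\quad q_j=\beta'_j,\quad u_j=\beta''_j-i\sigma_j(\beta_j'+b_j\beta_0),\quad u_0=f+\sum_{j\ge1}b_ju_j.\label{inv}
\end{equation}

Direct iteration of (\ref{quad}) loses a derivative at each step, through the term $q\cdot du$. To avoid this we split that term. For a complex one-form $\beta$ on $B$, let $P\beta$ be the solution with mean zero of the Neumann problem
\[
\Delta f=\operatorname{div}\beta\ \text{ in }B,\qquad \pd_\nu f=\beta\cdot\nu\ \text{ on }\pd B,
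\]
where $\nu$ is the outer normal. Put $\Pi\beta=\beta-dP\beta$. Let $\|\cdot\|_m$ be the norm of $C^{m,1/2}(B)$. Then
\begin{equation}
\|P\beta\|_{m+1}\le C_m\|\beta\|_m\quad(m\ge1),\qquad \|\Pi\beta\|_2\le C\|d\beta\|_1.\label{est}
\end{equation}
The first inequality is the Schauder estimate for the Neumann problem. For the second, let $\beta$ and $d\beta$ lie in $C^{1,1/2}$. The Poincar\'e lemma with optimal regularity \cite[Chapter 8]{CDK} gives a one-form $\gamma$ with $d\gamma=d\beta$ and $\|\gamma\|_2\le C\|d\beta\|_1$. Since $\Pi$ annihilates exact forms, $\Pi\beta=\Pi\gamma$, and the first inequality with $m=2$ applies to $\gamma$.

For a complex function $h$, and for $v=(q,u)$ and $v'=(q',u')$, define
\[
Th=L^{-1}(h,-dh),\qquad Q(v,v')=-L^{-1}\bigl(P(q\cdot du'),\ \Pi(q\cdot du')\bigr).
\]
The two-form $d(q\cdot du')=\sum dq_j\wedge du'_j$ contains only first derivatives. So (\ref{est}) gives a constant $K=K(r)$ with
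\begin{equation}
\|Th\|_2\le K\|h\|_3,\qquad\|Q(v,v')\|_2\le K\|v\|_2\|v'\|_2.\label{noloss}
\end{equation}
No derivative is lost in $Q$. We can now form the series
\begin{equation}
V(h)=\sum_{j\ge1}v_j,\qquad v_1=Th,\qquad v_j=\sum_{l=1}^{j-1}Q(v_l,v_{j-l}).\label{series}
\end{equation}

\begin{proposition}\label{p3}
Let $0<\rho\le1/(8K^2)$. On the ball $U=\{\|h\|_3<\rho\}$ the series (\ref{series}) defines a holomorphic map into $C^{2,1/2}(B)$. It satisfies $\|V(h)\|_2\le2K\|h\|_3$, and $V(h)$ solves (\ref{quad}). Conversely, every solution of (\ref{quad}) with $\|v\|_2$ sufficiently small is $V(h)$ for exactly one $h\in U$, namely
\begin{equation}
h=p^0\cdot u+P(q\cdot du).\label{recover}
\end{equation}
\end{proposition}

\begin{proof}
The term $v_j$ is a homogeneous polynomial of degree $j$ in $h$. By (\ref{noloss}) and the bound $4^{j-1}$ for the Catalan numbers,
\[
\|v_j\|_2\le(4K)^{j-1}(K\|h\|_3)^j\le2^{1-j}K\|h\|_3.
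\]
This gives convergence, holomorphy and the estimate. The sum satisfies $v=Th+Q(v,v)$, that is,
\begin{equation}
L_0v+P(q\cdot du)=h,\qquad L_1v+\Pi(q\cdot du)=-dh.\label{split}
\end{equation}
Adding the differential of the first equation to the second gives (\ref{quad}). The first equation also shows that $V(h)$ determines $h$.

Conversely, let $v$ solve (\ref{quad}), with $\|v\|_2\le1$, and define $h$ by (\ref{recover}). Then (\ref{quad}) is the second equation of (\ref{split}). That equation shows that $dh\in C^{2,1/2}$ and $\|h\|_3\le C\|v\|_2$. So $h\in U$ if $v$ is small. By (\ref{noloss}), the equation $v=Th+Q(v,v)$ has at most one solution with $\|v\|_2\le1/(4K)$. Hence $v=V(h)$.
\end{proof}

Now let $h$ depend on $(c,\zeta)$ too, and apply $V$ for each value of these parameters.

\begin{proposition}\label{p4}
Fix $\rho$ sufficiently small. Let $h\in C^\infty(X)$ be holomorphic in $\zeta$, with $h(\cdot,c,\zeta)\in U$ for all $(c,\zeta)$. In the interior of $X$ the following hold.
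\begin{enumerate}
\item[(a)] $V(h)$ is smooth and is holomorphic in $\zeta$. The series (\ref{series}) converges locally uniformly with all derivatives.
\item[(b)] $V(h)$ depends continuously on $h$ in the $C^\infty$ topologies.
\item[(c)] If $h$ is a polynomial in $(x,c,\zeta)$, then $V(h)$ is real-analytic.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\beta=q\cdot du$. We have $\Delta P\beta=\operatorname{div}\beta$. Since $\Pi\beta$ is divergence free and $d\Pi\beta=d\beta$, we also have
\[
\Delta(\Pi\beta)_l=\sum_j\pd_j(\pd_jq\cdot\pd_lu-\pd_lq\cdot\pd_ju).
\]
Applying $L^{-1}\Delta$ to (\ref{split}) therefore gives a differential system in $x$,
\begin{equation}
\Delta v+A(x,v,\pd v)\,\pd^2v+G(x,v,\pd v)=L^{-1}\Delta(h,-dh).\label{ell}
\end{equation}
Here $A$ and $G$ are polynomials, and $A$ is linear in $(v,\pd v)$. For small $\rho$ the system is uniformly elliptic.

Let $B'$ be a smaller closed concentric ball and $m\ge2$. Repeated use of the interior Schauder estimates for systems \cite{DN} bounds $V(h)$ in $C^{m,1/2}(B')$ in terms of $\|h\|_{m+1}$. So the map
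\[
V:\ U\cap C^{m+1,1/2}(B)\longrightarrow C^{m,1/2}(B')
\]
is locally bounded. It is holomorphic with values in $C^0(B')$. Cauchy's formula then bounds its Taylor coefficients in the stronger norm, so it is holomorphic as it stands.

Composing with the smooth map $(c,\zeta)\mapsto h(\cdot,c,\zeta)$, for every $m$, gives smoothness, holomorphy in $\zeta$, and (b). The series (\ref{series}) is the Taylor series of $\tau\mapsto V(\tau h)$ evaluated at $\tau=1$. This function is holomorphic in a disc of radius greater than 1, so Cauchy's estimates complete (a).

If $h$ is a polynomial, $V(h)$ extends holomorphically to complex $c$ near $[-1,1]$. The Laplacians in the complex variables $c$ and $\zeta$ annihilate it. Adding them to (\ref{ell}) gives an elliptic system in all the variables, with analytic coefficients. Smooth solutions of such systems are analytic by Morrey's theorem \cite{Mo}.
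\end{proof}

Call $h\in C^\infty(X)$ \emph{admissible} if it is holomorphic in $\zeta$ and
\[
\sup_{c,\zeta}\bigl(\|h\|_3+\|\pd_ch\|_3\bigr)<\delta,
\]
where $\delta=\delta(r)<\rho/2$ is small. For $(q,u)=V(h)$ we then have $\|u\|_2+\|\pd_cu\|_2\le C\delta$. So for each $\zeta$ the map $(x,c)\mapsto(W^0)^{-1}(W^0+u)$ is $C^1$-close to the identity on the convex set $B\times[-1,1]$. Hence $\Phi=(W^0+u,\zeta)$ is a diffeomorphism of the interior of $X$ onto an open set. The image of $\frac12X$ contains a neighbourhood of the origin that does not depend on $h$. We define $\phi_h$ implicitly by
\begin{equation}
\phi_h\bigl(W^0(x,c)+u(x,c,\zeta),\,\zeta\bigr)=c.\label{sol}
\end{equation}

\section{Range of validity of the implicit formula}

Let $\phi$ be an $N$-envelope and put $\Theta=F-\bar F$. Since $\Theta_t=0$ on the solution, the Jacobian of (\ref{env}) is block triangular. It is invertible exactly when $\Theta_c\ne0$ and $\det\Theta_{tt}\ne0$. Differentiating $\Theta=0$ gives
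\begin{equation}
\Theta_c\,\phi_y=-F_y(\psi;y).\label{grad}
\end{equation}
Differentiate this along a vector in the $\bar y$ directions that annihilates $\phi$ and $t$. The right side is constant along it, so the vector lies in the Levi kernel. Thus \emph{an $N$-envelope has Levi rank at most $N$}. The same argument applies to formal power series.

\subsection{The split and analytic cases}

The next statement justifies the claim of \cite{FL2} in these cases and extends it to all ranks. It is an application of Darboux's theorem, close to the normal form for canonical relations of constant rank \cite[\S21.2]{Ho}.

\begin{proposition}\label{p5}
In the split case, and for analytic solutions in the Hermitian case, $\phi$ is an $r$-envelope near each regular point of rank $r$.
\end{proposition}

\begin{proof}
Take the split case first. On a level set $\phi=c$ put $\vartheta=\phi_y\cdot dy=-\phi_{\bar y}\cdot d\bar y$. Then $\ker\vartheta=E\oplus\bar E$, where $E=\{d\bar y=0\}$ and $\bar E=\{dy=0\}$. The form $d\vartheta$ vanishes on each summand and pairs them by the Levi form. The Pfaff--Darboux theorem, with $c$ as a parameter, gives
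\[
\mu\vartheta=ds-b\cdot dt,\qquad\mu\ne0,
\]
for $2r+1$ independent functions $s,t,b$ on the level sets.

At the base point, $E$ and $\bar E$ project to complementary Lagrangian subspaces $\ell,\bar\ell$ of the $(t,b)$-space. Make a linear symplectic change of $(t,b)$, and add the corresponding quadratic form to $s$, so that $\{dt=0\}$ is transverse to both. Then $c,t,y$ are independent functions. The identity $ds\equiv b\cdot dt+\mu\phi_y\cdot dy\pmod{dc}$ shows that
\[
s=F(c,t;y),\qquad F_t=b,\qquad F_y=\mu\phi_y.
\]
In the same way $s=\bar F(c,t;\bar y)$ and $\bar F_t=b$. So (\ref{env}) holds.

Differentiation gives (\ref{grad}), whence $\Theta_c=-\mu\ne0$. The subspaces $\bar\ell$ and $\ell$ are the graphs of $F_{tt}$ and $\bar F_{tt}$. They are complementary, so $\Theta_{tt}$ is invertible.

In the analytic Hermitian case, choose real analytic Darboux functions for the real form $i\vartheta$ and complexify. The symplectic change can be taken real, because real Lagrangian subspaces are Zariski dense among complex ones. Since $s$ and $t$ are real, $\bar F$ is the conjugate of $F$.
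\end{proof}

One can always increase $N$ by adding a term $t_{N+1}^2$ to $F$, or $it_{N+1}^2$ in the Hermitian case. So these solutions are also $(n-2)$-envelopes.

\subsection{The smooth Hermitian case}

We need a function that is not analytic along any arc. Put
\[
g(x)=\sum_{l=1}^{2r+1}f_l(x_l),\qquad f_l(\tau)=\sum_{m\ge1}\exp\bigl(-2^{m/(l+1)}\bigr)\cos2^m\tau.
\]
Its Fourier coefficients show that $f_l$ is in the Gevrey class $G^{l+1}$ and not in $G^l$, where $G^1$ is the analytic class. Translation by a dyadic multiple of $2\pi$ changes $f_l$ by a trigonometric polynomial. Hence $f_l$ is not in $G^l$ on any interval.

It follows that \emph{$g\circ\gamma$ is not analytic for any nonconstant analytic arc $\gamma$}. For suppose it were, and let $\gamma_l$ be the last nonconstant component of $\gamma$. Use $\gamma_l$ as the parameter on a subarc. Then $f_l=g\circ\gamma-\sum_{j<l}f_j\circ\gamma_j-\mathrm{const}$ lies in $G^l$ on an interval, which is impossible.

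\begin{proposition}\label{p6}
Let $h$ be an admissible polynomial. Near the origin, $\phi_h$ is a $C^\infty$ limit of smooth solutions of rank $r$ that are not $N$-envelopes on any open set, for any $N\le2r$.
\end{proposition}

\begin{proof}
The pair $(p,W)=(p^0,W^0)+V(h)$ is analytic. Near $\frac12X$ it extends holomorphically to complex $x$, and it still satisfies (\ref{sys}).

For small $\eta\ne0$ put $W'(x)=W^0(x,0)+(i\eta g(x),0,\dots,0)$. This parametrizes the hypersurface $\chi=0$ in $\C^{r+1}$, where
\[
\chi=\phi^0-\eta\,g(\re w_0,\re w_j,\sigma_j\im w_j).
\]
Put $p'=2i\chi_w\circ W'$. Then $\theta'=p'\cdot dW'$ is a real contact form, close to $\theta_0$.

Define $\kappa:\frac12B\to\C^{2r+1}$ by $p^0(\kappa)=p'/p'_0$ and $W^0(\kappa,0)=W'$. By (\ref{model}), these equations determine the components $b$, $a$, $s$ of $\kappa$ in turn. We have $p_0'\,\kappa^*\theta_0=\theta'$, and $\kappa$ tends to the identity in $C^\infty$ as $\eta\to0$. Therefore
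\[
\tilde p=p'_0(x)\,p(\kappa(x),c,\zeta),\qquad\tilde W=W(\kappa(x),c,\zeta)
\]
solve (\ref{sys}) with $\theta=\theta'$. Proposition \ref{p1} gives solutions $\tilde\phi$ of rank $r$ that tend to $\phi_h$.

Suppose that $\tilde\phi$ is an $N$-envelope on an open set, with $N\le2r$. Shrink the set so that $y\mapsto\psi(y)$ has constant rank. A fibre of this map is a manifold of dimension at least $2n-N-1\ge2k+1$. Locally it is the zero set of the analytic functions $\im F(\psi;y)$ and $\im F_t(\psi;y)$, with $\psi$ held fixed. So it contains an analytic submanifold of the same dimension. The leaves have dimension $2k$, so the fibre contains an analytic arc on which $c$ is constant and $x$ is not.

Along this arc, $\tilde W$ and $\zeta$ are analytic. By (\ref{grad}) and Proposition \ref{p1}, so is the point $[\tilde p]\in\mathbb P^r$. For fixed $c$, consider the holomorphic map
\[
(x,\zeta)\mapsto(W,[p],\zeta),\qquad x\text{ complex}.
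\]
For each $\zeta$ it pulls the standard contact form of $\C^{r+1}\times\mathbb P^r$ back to a nonzero multiple of $\theta_0$. It is therefore locally biholomorphic. Consequently $\kappa(x)$ is analytic along the arc, and so is $W'=W^0(\kappa,0)$. The real and imaginary parts of $W'$ then show that both $x$ and $g(x)$ are analytic along the arc. This contradicts the choice of $g$.
\end{proof}

\subsection{Points where the rank drops}

Regularity of the point cannot be omitted from Proposition \ref{p5}.

\begin{proposition}\label{p7}
For $n\ge4$ the polynomial
\[
\phi=y_n+\bar y_n+y_3\bar y_3(y_1\bar y_1+y_2\bar y_2)^2+\sum_{j=4}^{n-1}y_j\bar y_j
\]
solves (\ref{bat}). It is not an $N$-envelope near the origin for any $N\le n-2$, even formally.
\end{proposition}

\begin{proof}
Let $Y=\pi(y)=(y_1^2y_3,\,y_1y_2y_3,\,y_2^2y_3,\,y_4,\dots,y_n)$. Then $\phi$ is the pull-back of
\[
\phi^*=Y_n+\bar Y_n+Y_1\bar Y_1+2Y_2\bar Y_2+\sum_{j=3}^{n-1}Y_j\bar Y_j.
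\]
The map $\pi$ has generic rank $n-1$, so $\phi$ has generic Levi rank $n-2$ and solves (\ref{bat}).

Suppose that $\phi$ is a formal $N$-envelope with $N\le n-2$. By (\ref{grad}), $\phi$ and the ratios $\phi_{y_j}/\phi_{y_n}$ are series in $(\psi,y)$. Their Jacobian in $\bar y$ has generic rank $n-1$. Hence $N=n-2$, and $(\psi,y)$ has a Jacobian of full generic rank. So no nonzero series in $(\psi,y)$ vanishes when $\psi(y,\bar y)$ is substituted.

The field $Z=y_1\pd_{y_1}+y_2\pd_{y_2}-2y_3\pd_{y_3}$ annihilates $\phi$. By (\ref{grad}) and the last remark, $ZF=0$ identically. Every monomial annihilated by $Z$ is a monomial in $\pi(y)$, so $F=F^\sharp(\psi;\pi(y))$. Likewise $\bar F=\bar F^\sharp(\psi;\pi(\bar y))$. The pair $F^\sharp,\bar F^\sharp$ has the same Jacobian in $\psi$ at the origin. It defines a formal $N$-envelope $\phi^\sharp(Y,\bar Y)$ whose pull-back is $\phi$.

Give $y_1,y_2$ degree 0 and the other $y_j$ degree 1, and do the same for $\bar y$. Pull-back preserves the bidegree and is injective in bidegrees $(1,0)$, $(0,1)$ and $(1,1)$. So $\phi^\sharp$ and $\phi^*$ agree in these bidegrees. Then $\phi^\sharp$ has Levi rank $n-1>N$ at the origin, which is impossible.
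\end{proof}

\section{The main theorem}

\begin{theorem}
Let $n\ge2$ and $0\le r\le n-2$.
\begin{enumerate}
\item[(i)] For every choice of signs and every admissible $h$, formulae (\ref{model}), (\ref{series}) and (\ref{sol}) define a smooth Hermitian solution $\phi_h$ of (\ref{bat}) of Levi rank $r$. Conversely, near a regular point of rank $r$, every smooth Hermitian solution equals some $\phi_h$, after a holomorphic change of coordinates and an affine change of $\phi$.
\item[(ii)] On a fixed neighbourhood of such a point, every smooth Hermitian solution is a $C^\infty$ limit of real-analytic solutions of rank $r$.
\item[(iii)] It is also a $C^\infty$ limit of smooth solutions of rank $r$ that are nowhere $N$-envelopes, for any $N\le2r$. In particular, in every dimension the formula (\ref{env}) with $N=n-2$ misses a dense set of the solutions of rank $n-2$.
\item[(iv)] Split solutions and analytic Hermitian solutions are $N$-envelopes near a regular point of rank $r$ if and only if $N\ge r$. For $n\ge4$, a polynomial solution can fail to be an $(n-2)$-envelope at a point where its rank drops.
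\end{enumerate}
\end{theorem}

\begin{proof}
The first half of (i) follows from Propositions \ref{p3}, \ref{p4} and \ref{p1}. For the converse take $v=(p^\epsilon-p^0,W^\epsilon-W^0)$ from Proposition \ref{p2}, and define $h$ by (\ref{recover}). The operator $P$ is complex linear and acts only in $x$. So by (\ref{est}), $h$ is smooth on $X$, is holomorphic in $\zeta$, and tends to zero in $C^\infty(X)$ as $\epsilon\to0$. For small $\epsilon$ it is admissible, and Proposition \ref{p3} gives $v=V(h)$. Hence $\phi_\epsilon=\phi_h$.

For (ii), approximate $h$ in $C^\infty(X)$ by polynomials $h_m$ in $(x,c,\zeta)$. To do so, dilate slightly in $\zeta$, truncate the Taylor series in $\zeta$, and approximate its coefficients. For large $m$ the $h_m$ are admissible. By Proposition \ref{p4}, the solutions $\phi_{h_m}$ are analytic and tend to $\phi_h$ on a fixed neighbourhood of the origin.

Part (iii) follows by applying Proposition \ref{p6} to each $\phi_{h_m}$. Part (iv) follows from Propositions \ref{p5} and \ref{p7}, the remark after Proposition \ref{p5}, and the rank bound at the start of Section 5.
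\end{proof}

\section{Outlook}

Equation (\ref{bat}) restricts each level set separately, and the translates of a hypersurface are the level sets of a function. So the theorem also describes all smooth real hypersurfaces in $\C^n$ of constant Levi rank $r\le n-2$, and approximates them by analytic ones of the same rank. When the leaves have complex dimension greater than one, the rank condition is an overdetermined system. Even then, $h$ is subject only to smallness and to holomorphy along the leaves.

The function $h$ is not unique, since the leaves can be relabelled by real contact transformations. The solution is a series built from the Neumann problem on a ball, and we do not know whether a purely local formula exists in the smooth case. Nor have we described the solutions at points where the Levi rank drops. Proposition \ref{p7} shows that for $n\ge4$ such a description must go beyond the formula of \cite{FL2}.

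\end{document}
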